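\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{A Reflectionless Three-Port Beam Splitter for Guided Atoms from Static Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We propose an atom chip beam splitter made of four straight wires, a bias field and a constant field gradient. We prove that on a suitably inclined chip its quantum back-reflection is exactly zero, for every transverse mode, spin state and forward velocity. Its potential is mirror symmetric in the presence of an Ioffe field, and below an explicit energy it has no fourth port. In a limit of the design parameters, any input state reaches the two output guides with probability arbitrarily close to one. The results are analytical and concern non-interacting atoms.
\end{abstract}

\maketitle

A guided atom interferometer needs a junction that divides a matter wave without losing part of it \cite{reviews}. Such junctions have been built with current carrying wires \cite{cassettari,mueller}, radio frequency (rf) dressed potentials \cite{rfexp} and light \cite{optical}. The Y-shaped wire of Cassettari {\em et al.} \cite{cassettari} showed three imperfections. Atoms could be reflected, with an estimated fraction below 20\%. A second potential minimum formed a fourth port leading to the surface. Finally, the Ioffe field made the two outputs unequal.

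Later calculations found that reflection falls with increasing velocity and device length, but remains finite \cite{bortolotti}. The unwanted minimum recurs in other static designs \cite{hinds,stickney,esteve,power}. It has been attributed to Maxwell's equations \cite{davis,lesanovsky}, and its absence is a principal argument for rf potentials \cite{lesanovsky}.

In this letter we remove all three imperfections with static fields. We know of no earlier spatial beam splitter for guided atoms, whether static, dressed or optical, whose reflection has been shown to vanish exactly for all modes.

Several ingredients come from earlier work. Opposite currents with a bias normal to the chip were suggested in \cite{cassettari}. Splitting above straight wires by varying the bias was proposed in \cite{hinds}, and a bias that varies along the wires was used for a four-port tunneling coupler in \cite{bortolotti}, with the Ioffe field held constant. Kraft {\em et al.} remarked that gravity makes a condensate select one of the two vertically displaced guides \cite{kraft}. Adiabatic splitting of many modes was studied for a model Y potential in \cite{andersson}.

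Let the chip be the plane $y=0$. Four wires run along $z$ at $x=-d_2,-d_1,d_1,d_2$, with $d_1<d_2$, and carry the currents $jd_2,-jd_1,jd_1,-jd_2$. Put $w=y+ix$. A current $I$ at $x=d$ contributes $i\mu_0I/2\pi(w-id)$ to $B_y-iB_x$, so the four wires give
\[
\frac{\mu_0j}{\pi}\left[\frac{d_2^2}{w^2+d_2^2}-\frac{d_1^2}{w^2+d_1^2}\right]=\frac{bD^2}{\zeta^2+D^2},
\qquad \zeta=w-\frac{h^2}{w},
\]
where $h=\sqrt{d_1d_2}$, $D=d_1+d_2$ and $b=\mu_0j(d_2-d_1)/\pi D$. We add the homogeneous field $(0,-b,B_0)$ and the gradient field $-\sigma\,(0,z,y-h)$, with $B_0,\sigma>0$. The total field is
\begin{equation}
B_y-iB_x=-\frac{b\,\zeta^2}{\zeta^2+D^2}-\sigma z,\qquad B_z=B_0-\sigma(y-h).
\label{field}
\end{equation}
It solves Maxwell's equations exactly. The height dependence of $B_z$ is required by $\nabla\times\vec B=0$. Near $w=h$ the first term is the hexapole $-\kappa(w-h)^2$, with $\kappa=4b/D^2$.

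An atom of mass $m$, spin $F$ and magnetic moment $\mu$ has the Hamiltonian
\begin{equation}
H=\frac{p^2}{2m}+\frac{\mu}{F}\,\vec F\cdot\vec B-mg_yy-mg_zz ,
\label{ham}
\end{equation}
where $g_y$ and $g_z\ge0$ are the components of gravity. We call this the spin model. In the usual scalar model the magnetic term is replaced by $\mu|\vec B|$. The atom moves between hard walls parallel to $z$. Their cross section may be any mirror symmetric region that contains the disc $|w-h|<h/2$, stays away from the wires, and has $B_z\ge B_0/2$. In particular the atom meets no zero of the field.

We assume that the force $\tau=\mu\sigma+mg_y$ is positive, and define
\[
a=\left(\frac{\tau B_0}{\mu\kappa^2}\right)^{1/3},\quad
L=\frac{\kappa a^2}{\sigma},\quad
\epsilon=\frac{\kappa a^2}{B_0},\quad
t_0=\sqrt{\frac{ma}{\tau}},\quad
\eta=\frac{\hbar}{\tau at_0},\quad
\lambda=\frac{\mu\sigma}{\tau}.
\]
Then $\tau a=\epsilon^2\mu B_0$ and $a/L=\lambda\epsilon$. We use the coordinates $X=x/a$, $Y=(y-h)/a$, $s=z/L$, and write $R^2=X^2+Y^2$. Equation (\ref{field}) becomes
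\begin{equation}
\frac{B_y-iB_x}{B_0}=-\epsilon\left[(Y+iX)^2+s+O(R^3a/h)\right],\qquad
\frac{B_z}{B_0}=1-\lambda\epsilon^2Y .
\label{scaled}
\end{equation}
The transverse potential is $\mu(|\vec B|-B_0)-mg_y(y-h)$. In units of $\tau a$, and up to terms of order $\epsilon^2$ and $a/h$, it equals
\begin{equation}
V=\tfrac12R^4+s(Y^2-X^2)+\tfrac12s^2-Y=\tfrac12(R^2-s)^2+2sY^2-Y .
\label{V}
\end{equation}
By the limit $\epsilon\to0$ we mean the family of devices with $B_0=\tau a/\mu\epsilon^2$, $\kappa=\epsilon B_0/a^2$ and $h=a/\sqrt\epsilon$, at fixed $a$, $\sigma$, $g_y$, $g_z$ and $d_2/d_1$.

The device has four properties, which we state first and then prove.

(1) {\em Symmetry.} The potential $\mu|\vec B|$ is even in $x$ for every $B_0$. In the scalar model any mixture of even and odd input states therefore divides exactly 50/50.

(2) {\em Three ports.} Let $0\le E<E_c=3\cdot2^{-5/3}\approx0.94$. There is an $s_E$ such that the cross section of the region $V<E$ is connected for $s<s_E$, and consists of two mirror image pieces for $s>s_E$. The vertical curvature of $V$ remains positive through the splitting point.

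(3) {\em No reflection.} In the spin model, for any device parameters, let the initial state contain only momenta $p_z\ge p_0$. Then at every $t\ge0$ it contains only momenta
\begin{equation}
p_z\ge p_0+(mg_z-\mu\sigma)\,t .
\label{cone}
\end{equation}
Hence if $mg_z\ge\mu\sigma$ and $p_0\ge0$, the probability of backward motion is zero at all times.

(4) {\em Complete splitting.} Let $\Psi(X,Y,s)$ be any normalized function. Start with $\Psi e^{imvz/\hbar}$, restricted to the interior of the walls, in the spin state $|m_F=F\rangle$, with $v=uL/t_0$. Given $\delta>0$, choose $S$ large enough, then $u>0$ small enough, then $\epsilon$ small enough. At the time $t_0S/u$ the state is within $\delta$ in norm of a low field seeking state built from finitely many local transverse modes, all lying below the barrier between the outputs. If $\Psi$ is even or odd in $X$, each of the regions $X>1$ and $X<-1$ holds a probability within $\delta$ of $1/2$. The lowest even and lowest odd modes are each preserved up to an error $\delta$.

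Property (1) follows from Eq.~(\ref{field}). The reflection $x\to-x$ conjugates $w$, and all coefficients are real. Thus $B_x$ is odd while $B_y$ and $B_z$ are even, and $|\vec B|$ is even \cite{spinnote}.

To prove (2), we find the critical points of $V$ at fixed $s$. Since
\[
\partial_XV=2X(R^2-s),\qquad \partial_YV=2Y(R^2+s)-1,
\]
there are three cases.

(i) $X=0$ and $Y>0$. Here $s=1/2Y-Y^2$, which has one positive root for each $s$. The value $V_c(s)=1/8Y^2-Y$ is the minimum of $V$ on the line $X=0$, and it increases from $-\infty$ to $\infty$ with $s$. The vertical curvature is $\partial_Y^2V=4Y^2+1/Y\ge3$. The horizontal curvature $2(Y^2-s)$ changes sign at $s_*=2^{-4/3}$, where $V_c=-2^{-5/3}$. This point is the input guide for $s<s_*$ and the top of the barrier for $s>s_*$.

(ii) $X\ne0$. Here $R^2=s$ and $Y=1/4s$, which requires $s>s_*$. By the second form of Eq.~(\ref{V}) these two points are global minima, with $V=-1/8s$. They are the output guides.

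(iii) $X=0$ and $Y<0$. Here $V=1/8Y^2+|Y|\ge E_c$, by the inequality of the arithmetic and geometric means. These points are what remains of the fourth port, and they lie above $E$.

Since $V\to\infty$ at large $R$, every component of $\{V<E\}$ contains a minimum. For $s\le s_*$ there is therefore exactly one component. If $s>s_*$ and $V_c(s)<E$, the component containing point (i) contains one output minimum, and by symmetry both. If $V_c(s)>E$, the line $X=0$ is excluded and there are two components. This proves (2), with $V_c(s_E)=E$.

The value $E$ is not critical for $V$ in three dimensions, since $\partial_sV=1/2Y$ at point (i). Nor is it critical in any plane $s\ne s_E$. The three-port shape therefore persists for the exact field (\ref{field}), in any fixed large box around the junction, once $\epsilon$ and $a/h$ are small. There is no conflict with Maxwell's equations. The transverse field still has two zeros in each cross section, but the term $-Y$ moves the minima away from them. This term is present even without gravity.

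We now turn to the motion along the guide. The strong gradients all come from straight wires and do not depend on $z$. The only $z$-dependent magnetic term in Eq.~(\ref{ham}) is $W=-\mu\sigma zF_y/F$. The longitudinal magnetic force is thus at most $\mu\sigma$, however tight the guide. A small force does not by itself exclude quantum reflection, so we use the following bound.

Let $H=H_0+W-mg_zz$, where $H_0$ commutes with $p_z$. Suppose that the potential $W$, which may be a spin matrix, is analytic in $z$ for $|{\rm Im}\,z|\le\ell$, and that $\|\partial_zW\|\le f$ there, uniformly in $x$ and $y$. If initially $p_z\ge p_0$, then for all $t,q\ge0$
\begin{equation}
{\rm Prob}\left[\,p_z<p_0+(mg_z-f)t-q\,\right]\le e^{-2\ell q/\hbar}.
\label{bound}
\end{equation}
The proof uses the method of complex translations \cite{translation}. For real $\beta$,
\begin{equation}
e^{i\beta p_z/\hbar}\psi(t)=e^{-it(H+\Gamma_\beta)/\hbar}\,e^{i\beta p_z/\hbar}\psi(0),\qquad
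\Gamma_\beta=W(z+\beta)-W(z)-mg_z\beta .
\label{shift}
\end{equation}
The operator $\Gamma_\beta$ is bounded and analytic in $\beta$, and the initial momenta are bounded below. By the Dyson series, the right side is then analytic for $0<{\rm Im}\,\beta<\ell$ and continuous up to the edges of this strip. Project both sides onto a bounded interval of $p_z$. The left side becomes entire, so the projected identity also holds at $\beta=i\ell$.

The anti-Hermitian part of $H+\Gamma_{i\ell}$ obeys $(\Gamma_{i\ell}-\Gamma_{i\ell}^\dagger)/2i\le(f-mg_z)\ell$. The propagator in Eq.~(\ref{shift}) thus has norm at most $e^{(f-mg_z)\ell t/\hbar}$. Letting the interval grow, we obtain
\[
\left\langle e^{-2\ell p_z/\hbar}\right\rangle_t\le e^{-2\ell[p_0+(mg_z-f)t]/\hbar}.
\]
Markov's inequality now gives Eq.~(\ref{bound}).

For our device $W$ is linear in $z$. We may take $f=\mu\sigma$ and let $\ell\to\infty$, so the right side of Eq.~(\ref{bound}) vanishes for every $q>0$. This proves (3), with no adiabatic assumption on the spin or on the transverse motion. On a horizontal chip, Eq.~(\ref{cone}) still excludes backward motion until $t=p_0/\mu\sigma$. By then the packet has advanced by at least $p_0^2/2m\mu\sigma$. The guide of case (iii) exists only upstream of the junction, so atoms with energies above $E_c$ cannot escape along it either.

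Equation (\ref{bound}) also covers the scalar model \cite{scalarnote}, and coil fields that are linear only over a finite region. For example, take a field that meets the hypothesis with $\ell=1$~mm. For $^{87}$Rb and a velocity margin $q/m=1$~cm/s, the exponent $2\ell q/\hbar$ exceeds $10^4$.

Forward motion does not yet ensure that an atom is guided in an output, since it might travel above the barrier. To prove (4) we first show that no transverse mode does so. Let
\[
H_\perp(s)=-\tfrac12\eta^2(\partial_X^2+\partial_Y^2)+V .
\]
This analytic family has a fixed domain and compact resolvent. It therefore has a complete orthonormal set of modes $\phi_n(X,Y;s)$ which, with their energies $E_n(s)$, are analytic for all real $s$ \cite{kato}. Levels may cross, so we need a bound that follows an individual branch. We claim that for each $n$ there are $c>0$ and $s_1$ such that, for $s\ge s_1$,
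\begin{equation}
E_n(s)\le\left(\tfrac12-c\right)s^2<V_c(s),\qquad
{\rm Prob}_n\left[\,|X|\le\sqrt{cs/8}\,\right]\le\frac{16\eta^2}{c^2s^3}.
\label{capture}
\end{equation}

Let $K=E_n-s^2/2$ and $M=\langle R^4\rangle$, and let $T$ be the mean kinetic energy in $\phi_n$. The Hellmann-Feynman theorem gives $K'=\langle Y^2-X^2\rangle$, so that $K=T+M/2+sK'-\langle Y\rangle$. The virial theorem gives $2T=2M+2sK'-\langle Y\rangle$. Eliminating first $T$ and then $M$, we find for $s>0$
\begin{equation}
\left(\frac{K}{\sqrt s}\right)'=-\frac{3\,(M-\langle Y\rangle)}{4s^{3/2}},\qquad
\left(\frac{K}{s^2}\right)'=\frac{3\,(\langle Y\rangle-2T)}{2s^3}.
\label{virial}
\end{equation}
The virial theorem for $X$ alone, and the ground state energy of a harmonic oscillator, give
\[
M\ge\langle X^2R^2\rangle=\left\langle-\tfrac12\eta^2\partial_X^2+sX^2\right\rangle\ge\eta\sqrt{s/2}.
\]
For $s\ge18/\eta^2$ we thus have $M\ge3$, and hence $\langle Y\rangle\le M^{1/4}\le M/2$. The first of Eqs.~(\ref{virial}) yields $(K/\sqrt s)'\le-3\eta/(8\sqrt2\,s)$. So $K/\sqrt s$ decreases to $-\infty$, and there is an $s_1\ge1$ with $K\le-2\sqrt s$ for all $s\ge s_1$.

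For these $s$, Eq.~(\ref{V}) gives $s^2/2>E_n\ge2s\langle Y\rangle^2-\langle Y\rangle$, which forces $\langle Y\rangle<\sqrt s$. The second of Eqs.~(\ref{virial}) then gives $(K/s^2)'\le\frac32s^{-5/2}$. Integrating from $s_1$, we get $K/s^2\le-c$ with $c=s_1^{-3/2}$.

Next, $V\ge s^2/2-sX^2-1/4s$. In the strip $|X|\le X_0=\sqrt{cs/2}$ this implies $V-E_n\ge cs^2/4$, because $cs^3\ge1$. In particular $V_c>(\frac12-c)s^2$. Let $\vartheta(X)$ equal 1 for $|X|\le X_0/2$ and fall linearly to 0 at $|X|=X_0$. Multiplying the eigenvalue equation by $\vartheta^2\phi_n^*$ and integrating by parts gives
\[
\left\langle\vartheta^2(V-E_n)\right\rangle\le\tfrac12\eta^2\left\langle\vartheta'^2\right\rangle\le\frac{4\eta^2}{cs}.
\]
This completes the proof of Eq.~(\ref{capture}).

It remains to connect the modes to the full motion. We pass to the frame that moves along $z=vt+g_zt^2/2$, which removes the term $-mg_zz$. We measure time in units of $t_0$ and put $s=\xi+ut+\gamma t^2/2$, where $\gamma=\lambda\epsilon\,mg_z/\tau$. Apart from a constant energy, Eq.~(\ref{ham}) gives exactly
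\begin{equation}
i\eta\,\partial_t\psi=\left[-\frac{\eta^2}{2}\left(\partial_X^2+\partial_Y^2+\lambda^2\epsilon^2\partial_\xi^2\right)
+\frac1{\epsilon^2}\left(\frac{\vec F\cdot\vec B}{FB_0}-1\right)-(1-\lambda)Y\right]\psi .
\label{full}
\end{equation}
We compare this with
\begin{equation}
i\eta\,\partial_t\varphi=H_\perp(\xi+ut)\,\varphi ,
\label{reduced}
\end{equation}
in which $\xi$ is a parameter. By completeness and unitarity it suffices to treat initial states $\Psi=\sum_{n\le N}A_n(\xi)\phi_n(X,Y;\xi)$, with smooth $A_n$ of compact support. The solution $\varphi$ then stays smooth, keeps its support in $\xi$, and decays with its derivatives faster than any power of $R$ \cite{regular}.

First choose $S$ so large that Eq.~(\ref{capture}) applies at $s=\xi+S$, for all $n\le N$ and all $\xi$ in this support. By increasing $S$ we make the weight of each of these modes in $|X|\le1$ as small as desired.

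Second, the adiabatic theorem with level crossings \cite{adiabatic} applies at each $\xi$. With dominated convergence in $\xi$, it gives real phases $\theta_n(\xi,u)$ such that
\[
\Big\|\,\varphi(S/u)-\sum_{n\le N}A_n(\xi)\,e^{i\theta_n}\phi_n(X,Y;\xi+S)\Big\|\to0\qquad(u\to0).
\]
We fix $u$ so that this error is small.

Third, let $\chi$ be the spinor obtained from $|m_F=F\rangle$ by the shortest rotation that takes the $z$ axis to $\vec B$. It satisfies $(\vec F\cdot\vec B/F)\chi=|\vec B|\chi$. Insert $\rho\varphi\chi$ into Eq.~(\ref{full}), where $\rho$ is a smooth cutoff equal to 1 for $R\le h/4a$ and to 0 for $R\ge h/3a$. The large Zeeman term then acts as the scalar potential. By Eq.~(\ref{scaled}), the following estimates hold on the support of $\rho\varphi$ for $0\le t\le S/u$, each up to a polynomial in $R$. The potential differs from $V(X,Y,\xi+ut)$ by $O(\sqrt\epsilon)$. The spinor $\chi-|m_F=F\rangle$ and its first two derivatives are $O(\epsilon)$. The longitudinal kinetic term is $O(\epsilon^2)$.

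The decay of $\varphi$ absorbs the polynomials and makes the terms with derivatives of $\rho$ smaller than any power of $\epsilon$. The residual thus has norm $O(\sqrt\epsilon)$. Since the exact evolution is unitary, Duhamel's formula gives $\|\psi-\rho\varphi\chi\|=O(\sqrt\epsilon)$ up to $t=S/u$. Choosing $\epsilon$ small proves the first statement of (4).

Equation (\ref{reduced}) conserves parity in $X$, which gives the equal division. The lowest level of each parity is the ground state on a half plane, with a Neumann or a Dirichlet condition. It is therefore never degenerate within its parity sector, and its branch stays lowest. This completes the proof of (4). Mixed states, including thermal ones, follow by convexity.

Properties (3) and (4) can hold together even on a horizontal chip. If the longitudinal momenta of $\Psi$ are bounded below, then $p_0/mv\to1$ as $\epsilon\to0$. The momentum loss allowed by Eq.~(\ref{cone}) during the passage is the fraction $\lambda^2\epsilon S/u^2$ of $mv$, which tends to zero.

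To illustrate the scales, take $d_1=25~\mu$m and $d_2=100~\mu$m, with currents of 0.25~A and 1~A. This gives $h=50~\mu$m and $b=24$~G. For $^{87}$Rb with $\mu=\mu_B$, choose $B_0=10$~G and $\sigma=1$~G/cm. A chip facing downward and inclined by $4^\circ$ then satisfies $mg_z>\mu\sigma$. One finds $a\approx7.5~\mu$m, $L\approx3.5$~mm, $\epsilon\approx0.035$ and $\tau a/k_B\approx0.8~\mu$K, and a velocity of 10~cm/s corresponds to $u\approx0.02$. The energy $\tau a$ grows as $\tau^{4/3}$, so a larger gradient raises it above the value set by gravity.

A true passage from one well to two, with harmonic confinement perpendicular to the splitting, has been regarded as an advantage of rf potentials over static ones \cite{lesanovsky}. Property (2) provides both features without an oscillating field, and property (3) adds the exact absence of reflection. Dressed potentials keep their advantage of tighter confinement far from the surface.

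The analysis has limits. Properties (1) and (3) are exact at finite parameters, whereas (4) is a statement about a limit and gives no value of $\delta$ for the example above. We have assumed a linear Zeeman effect, no interactions and perfectly straight wires. Wire roughness would spoil the linearity behind Eq.~(\ref{cone}), and a stray field along $x$ would break the symmetry. The design has not been tested experimentally or numerically.

In conclusion, four straight wires and a constant gradient form a symmetric Y junction with a closed fourth port. When the slope exceeds the longitudinal magnetic force, no atom is reflected, whatever its mode, spin or forward velocity. Every transverse mode is eventually bound in the two outputs. The element is static and can run continuously, which suits it to guided atom lasers and to interferometers with many occupied modes.

\begin{thebibliography}{99}

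\bibitem{reviews} For reviews see R. Folman {\em et al.}, Adv. At. Mol. Opt. Phys. {\bf 48}, 263 (2002); L. Amico {\em et al.}, Rev. Mod. Phys. {\bf 94}, 041001 (2022).

\bibitem{cassettari} D. Cassettari, B. Hessmo, R. Folman, T. Maier, J. Schmiedmayer, quant-ph/0003135; Phys. Rev. Lett. {\bf 85}, 5483 (2000).

\bibitem{mueller} D. M\"uller {\em et al.}, Opt. Lett. {\bf 25}, 1382 (2000).

\bibitem{rfexp} T. Schumm {\em et al.}, Nature Phys. {\bf 1}, 57 (2005); J. J. P. van Es {\em et al.}, Phys. Rev. A {\bf 77}, 063623 (2008).

\bibitem{optical} G. L. Gattobigio {\em et al.}, Phys. Rev. Lett. {\bf 109}, 030403 (2012); C. Ryu, M. G. Boshier, New J. Phys. {\bf 17}, 092002 (2015).

\bibitem{bortolotti} D. C. E. Bortolotti, J. L. Bohn, physics/0309003; Phys. Rev. A {\bf 69}, 033607 (2004).

\bibitem{hinds} E. A. Hinds, C. J. Vale, M. G. Boshier, Phys. Rev. Lett. {\bf 86}, 1462 (2001).

\bibitem{stickney} J. A. Stickney, A. A. Zozulya, Phys. Rev. A {\bf 68}, 013611 (2003).

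\bibitem{esteve} J. Est\`eve {\em et al.}, Eur. Phys. J. D {\bf 35}, 141 (2005). This work studies the hexapole double well, which is Eq.~(\ref{V}) without the term $-Y$.

\bibitem{power} E. P. Power {\em et al.}, arXiv:1202.0479.

\bibitem{davis} T. J. Davis, Eur. Phys. J. D {\bf 18}, 27 (2002), which develops the complex description of two-dimensional wire fields.

\bibitem{lesanovsky} I. Lesanovsky {\em et al.}, physics/0510076; Phys. Rev. A {\bf 73}, 033619 (2006).

\bibitem{kraft} S. Kraft {\em et al.}, cond-mat/0504242; Eur. Phys. J. D {\bf 35}, 119 (2005).

\bibitem{andersson} E. Andersson {\em et al.}, Phys. Rev. Lett. {\bf 88}, 100401 (2002).

\bibitem{spinnote} Reversing $B_x$ alone is not a spin rotation, so geometric phases can break this symmetry in the spin model. There the equal division holds in the sense of property (4).

\bibitem{translation} J. M. Combes, L. Thomas, Commun. Math. Phys. {\bf 34}, 251 (1973); J. E. Avron, I. W. Herbst, Commun. Math. Phys. {\bf 52}, 239 (1977).

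\bibitem{scalarnote} Take $W=\mu(C^2+B_y^2)^{1/2}$, where $C^2=B_x^2+B_z^2\ge B_0^2/4$ is independent of $z$. For $|{\rm Im}\,z|\le\ell=B_0/(2\sqrt2\,\sigma)$ one has ${\rm Re}\,B_y^2\ge-C^2/2$. Thus $W$ is analytic and $|B_y^2|\le|C^2+B_y^2|$, so Eq.~(\ref{bound}) holds with $f=\mu\sigma$.

\bibitem{kato} T. Kato, {\em Perturbation Theory for Linear Operators} (Springer, 1976), Theorem VII.3.9. Within permanently degenerate levels we choose the modes by parallel transport.

\bibitem{regular} The difference $H_\perp(s)-H_\perp(0)$ is a quadratic polynomial. Its commutator with $H_\perp(0)^k$ is bounded relative to $H_\perp(0)^k$, so Gronwall's inequality bounds $\|H_\perp(0)^k\varphi\|$ on finite time intervals for every $k$. Derivatives in $\xi$ follow from Duhamel's formula. See A. Maspero, D. Robert, J. Funct. Anal. {\bf 273}, 721 (2017).

\bibitem{adiabatic} T. Kato, J. Phys. Soc. Jpn. {\bf 5}, 435 (1950); S. Teufel, Lett. Math. Phys. {\bf 58}, 261 (2001). We use the following form. Let $H(s)$, on a compact interval, be a smooth family of self-adjoint operators that are bounded below and have a common domain. Let $P(s)$ be a smooth finite rank projection with $HP=EP$, which is the full spectral projection of $E(s)$ for almost all $s$. Then, as the sweep rate tends to zero, the evolution on the range of $P$ approaches parallel transport times the dynamical phase. The hypothesis holds here because two distinct analytic branches meet only at isolated points.

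\end{thebibliography}

\end{document}
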